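\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathrm{S}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of Local Smoothing for 1D Schr\"odinger Equations
with BV Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burq and Planchon on local
smoothing for $i\partial_t+\partial_x a(x)\partial_x$, where $a$ has
bounded variation and a positive lower bound. Both of its estimates come
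from one identity, in which three nonnegative terms add up to the
contribution of the source. The identity holds directly for discontinuous
$a$ and for every complex value of the spectral parameter. We also deduce
the Strichartz and maximal function estimates, including the end-point
$L^4_tL^\infty_x$, by variation of constants in the space variable.
\end{abstract}

\section*{Introduction}

This note concerns the equation
\begin{equation}\label{eq:schrod}
 i\partial_t u+\partial_x(a(x)\partial_x u)=0,\qquad u|_{t=0}=u_0,
\end{equation}
on the real line, where $a$ has bounded variation and $0<m\le a\le M$.
Banica \cite{Ba} proved dispersion when $a$ is a step function with
finitely many jumps. Burq and Planchon \cite{BP} then showed that the
global smoothing, Strichartz and maximal function estimates of the flat
equation hold for every such $a\in\BV$. H\"older continuity would not be
enough, by the examples of Castro and Zuazua \cite{CaZu}. The main theorem
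of \cite{BP}, on which its other estimates rest, is the smoothing
estimate, and our purpose is to simplify its proof.

The argument in \cite{BP} first reduces to smooth $a$ by strong resolvent
convergence. It then bounds the resolvent separately in a hyperbolic and
an elliptic region. The hyperbolic bound uses Gronwall's lemma, together
with auxiliary inequalities for the errors caused by the imaginary part of
the spectral parameter. The homogeneous estimate requires, in addition,
duality, real interpolation of Besov spaces and a $TT^\star$ argument.
None of these steps is needed below. We do keep the passage, by
Plancherel and Minkowski, from the resolvent to the inhomogeneous equation.

The closest later arguments that we know replace Gronwall's lemma by a
weight which is exponential in the variation of the coefficients. Datchev
and Shapiro \cite{DS1,DS2} obtain weighted $L^2$ resolvent bounds in this
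way; see also \cite{LS}. In \cite{DS2}, which allows $\BV$ coefficients,
the jumps are handled by a sequence of approximate weights, and the
imaginary part of the spectral parameter again gives an error to be
absorbed. Graham and Sauter \cite{GS} prove a related bound for the
Helmholtz equation on an interval, with piecewise $C^1$ coefficients.
The use of the variation to control an energy in the $x$ direction is
older, and is familiar in control theory \cite{CoZu}. Our weight belongs
to this family.

The simplification comes from writing the spectral parameter as $k^2$ with
$\Im k\ge0$, and keeping this \emph{complex} $k$ in the multiplier. If
$(av')'+k^2v=0$, then $e^{-ikt}v$ solves a wave equation with speed
$c=\sqrt a$, and its energy flux is at most $c$ times its energy density.
For this reason the multiplier $ikv-wcv'$ produces a term in $\Im k$ of
the favorable sign whenever $|w|\le1$. The remaining terms have the same
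sign if $wc$ and $w/c$ are nondecreasing, a condition which can be checked
without differentiating $a$. A jump of $w$ then gives a pointwise bound.
Multipliers of this form go back to Morawetz and Ludwig \cite{ML}, and
have been used with monotone coefficients in \cite{GPS,MS}. The two
constituents $v$ and $av'$ are used separately in \cite{BP}.

There are two sections.
\begin{itemize}
\item Section \ref{sec1} contains the whole proof of the smoothing
theorem. It uses only elementary analysis and the spectral theorem.
\item Section \ref{sec2} is a complement. We recover the Strichartz and
maximal function estimates of \cite{BP} without paraproducts, heat kernel
bounds or the Christ--Kiselev lemma.
\end{itemize}

We close the introduction with the norms used in the statements.
\begin{definition}
Fix $\phi\in\mathcal S(\R)$ with $\widehat\phi=1$ on $[-1,1]$ and
$\widehat\phi=0$ outside $[-2,2]$. For $j\in\Z$, let $\Delta_j$ be the
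Fourier multiplier in $x$ with symbol
$\widehat\phi(2^{-j-1}\xi)-\widehat\phi(2^{-j}\xi)$. We set
\[
 \|v\|_{\dot B^{s,2}_q}^2=\sum_j 4^{js}\|\Delta_jv\|_{L^q}^2,\qquad
 \|u\|_{\dot B^{s,2}_q(\mathcal L^p_t)}^2
 =\sum_j4^{js}\|\Delta_ju\|_{L^q_xL^p_t}^2 .
\]
\end{definition}
Membership in these spaces also requires that $\sum_j\Delta_ju$ converge
to $u$ as a distribution, which is automatic for $u\in L^\infty_tL^2_x$.
The operators $\Delta_j$, $2^j\Delta_j\partial_x^{-1}$ and
$2^{-j}\Delta_j\partial_x$ are convolutions whose kernels have $L^1$ norms
independent of $j$. Hence, in any mixed Lebesgue norm,
\begin{equation}\label{eq:LP}
 \|\Delta_jF\|\lesssim\min\bigl(\|F\|,\,2^{-j}\|\partial_xF\|\bigr),
 \qquad \|\Delta_j\partial_xF\|\lesssim2^j\|F\|.
\end{equation}
The half derivative in time is measured by the usual $\dot H^{1/2}$
seminorm,
\begin{equation}\label{eq:half}
 \|(-\partial_t^2)^{1/4}F\|_{L^2_t}^2
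 =\frac1{2\pi}\iint\frac{|F(t)-F(s)|^2}{|t-s|^2}\,dt\,ds .
\end{equation}

We write $A=-\partial_xa\partial_x$. This operator is self-adjoint,
nonnegative and injective on $L^2$, with domain
$D(A)=\{v\in H^1:av'\in H^1\}$. The solution of \eqref{eq:schrod} is
$\Sg_a(t)u_0=e^{-itA}u_0$, and $\Sg(t)=e^{it\partial_x^2}$ is the flat
group. Since $D(A^{1/2})=H^1$, the group $\Sg_a(t)$ is also bounded on
$H^{-1}$, and $z-A:H^1\to H^{-1}$ is invertible for nonreal $z$.

\section{Local smoothing}\label{sec1}

When $a=1$ and $\Im k>0$, the equation $v''+k^2v=g$ is solved by
convolution with $e^{ik|x|}/(2ik)$. Thus
$\|v'\|_\infty+|k|\,\|v\|_\infty\le\|g\|_1$ in the whole half-plane. We
shall obtain the same uniformity for the following coefficients.

\begin{definition}
Let $m>0$. A function $a:\R\to[m,\infty)$ is \emph{$m$-admissible} if its
total variation $\operatorname{Var}a$ is finite. We take $a$ right
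continuous, and put $M=\sup a$, $\|a\|_{\BV}=M+\operatorname{Var}a$ and
$c=\sqrt a$.
\end{definition}

\begin{theorem}[Burq--Planchon {\cite[Theorem 1]{BP}}]\label{th:main}
Let $a$ be $m$-admissible. The following estimates hold with a constant
$C=C(m,\|a\|_{\BV})$.
\begin{itemize}
\item If $f\in L^1_xL^2_t$ and $u$ solves
$(i\partial_t+\partial_xa\partial_x)u=f$ with zero Cauchy data, then
\begin{equation}\label{eq:inhom}
 \|\partial_xu\|_{L^\infty_xL^2_t}
 +\|(-\partial_t^2)^{1/4}u\|_{L^\infty_xL^2_t}\le C\|f\|_{L^1_xL^2_t}.
\end{equation}
\item If $u_0\in L^2$, then
\begin{equation}\label{eq:hom}
 \|\Sg_a(t)u_0\|_{\dot B^{1/2,2}_\infty(\mathcal L^2_t)}
 \le C\|u_0\|_{L^2}.
\end{equation}
\end{itemize}
\end{theorem}

In this section, implicit constants depend only on $m$ and $\|a\|_{\BV}$.
The theorem follows from the next inequality. We bound its right hand side
by H\"older's inequality, in $L^1\times L^\infty$ for \eqref{eq:inhom} and
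in $L^2\times L^2$ for \eqref{eq:hom}.

\begin{proposition}\label{prop:key}
Let $\Im k\ge0$, and let $v\in H^1$ satisfy $(av')'+k^2v=g$ with
$g\in L^1+L^2$. Then $P=av'$ and $Q=ikv$ are bounded and continuous, and
\begin{equation}\label{eq:key}
 \|P\|_\infty^2+\|Q\|_\infty^2\lesssim\int_\R|g|\,(|P|+|Q|)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
 P'=ikQ+g,\qquad Q'=ikP/c^2 .
\]
So $P$ and $Q$ lie in $L^2$ and have derivatives in $L^1+L^2$. They are
therefore bounded and continuous, and $|P|^2$, $|Q|^2$, $P\overline Q$
belong to $W^{1,1}(\R)$ and vanish at infinity. Set
\[
 E=|P|^2/c+c|Q|^2,\qquad J=2\Re(P\overline Q),
 \qquad\text{so that}\quad |J|\le E .
\]
With $\delta=\Im k=-\Re(ik)$, the two equations give
\begin{align*}
 J'&=-2\delta E/c+2\Re(g\overline Q),\\
 (|P|^2)'/c+c\,(|Q|^2)'&=-2\delta J/c+2\Re(g\overline P)/c .
\end{align*}
Let $w$ be a real function such that
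\begin{equation}\label{eq:weight}
 |w|\le1,\qquad w/c\ \text{ and }\ wc\ \text{ are nondecreasing}.
\end{equation}
Subtract $w$ times the second line from the first, and integrate by parts
over $\R$:
\begin{multline}\label{eq:identity}
 \int|P|^2\,d(w/c)+\int|Q|^2\,d(wc)+2\delta\int\frac{E-wJ}{c}\,dx\\
 =2\Re\int g\,\bigl(\overline Q-w\overline P/c\bigr)\,dx .
\end{multline}
All three terms on the left are nonnegative.

It remains to choose $w$. Let $\theta(x)$ be the variation of $\log c$ on
$(-\infty,x]$, and let
$\Theta=\theta(+\infty)\le\operatorname{Var}a/(2m)$. Given $x_0\in\R$, take
\[
 w(x)=-e^{-\theta(x)}\quad(x<x_0),\qquad
 w(x)=e^{\theta(x)-\Theta}\quad(x\ge x_0).
\]
Both functions $\theta\pm\log c$ are nondecreasing, and $w$ passes from
negative to positive values at $x_0$, so \eqref{eq:weight} holds. Since
$|w|\ge e^{-\Theta}$, the measures $d(w/c)$ and $d(wc)$ have atoms at $x_0$
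of mass at least $2e^{-\Theta}M^{-1/2}$ and $2e^{-\Theta}m^{1/2}$
respectively. Keeping only these atoms on the left of \eqref{eq:identity}
gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:inhom}]
As $L^1_xL^2_t\subset L^2_tL^1_x\subset L^2_tH^{-1}_x$, the solution
$u(t)=-i\int_0^t\Sg_a(t-s)f(s)\,ds$ is continuous in $H^{-1}$, with norm
$O(|t|^{1/2})$. By splitting $f$ and using the symmetry
$u\mapsto\overline u(-t)$, we may suppose that $f$ and $u$ vanish for
$t<0$. For $\e>0$ and $\tau\in\R$, let
\[
 v(\tau)=\int e^{it\tau}e^{-\e t}u(t)\,dt,\qquad
 g(\tau)=\int e^{it\tau}e^{-\e t}f(t)\,dt .
\]
Then $g(\tau)\in L^1$ and $(\tau+i\e-A)v(\tau)=g(\tau)$, so
$v(\tau)\in H^1$. Proposition \ref{prop:key} with $k^2=\tau+i\e$ yields
\[
 \|\partial_xv(\tau)\|_\infty+|\tau+i\e|^{1/2}\|v(\tau)\|_\infty
 \lesssim\|g(\tau)\|_1 .
\]
Take $L^2_\tau$ norms and use Minkowski's inequality on both sides:
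\[
 \|\partial_xv\|_{L^\infty_xL^2_\tau}
 +\bigl\||\tau+i\e|^{1/2}v\bigr\|_{L^\infty_xL^2_\tau}
 \lesssim\|g\|_{L^2_\tau L^1_x}\le\|g\|_{L^1_xL^2_\tau}.
\]
By Plancherel's theorem, $e^{-\e t}u$ belongs to $L^\infty_xL^2_t$ and
satisfies the bound \eqref{eq:inhom} uniformly in $\e$. Let $\e\to0$, and
apply Fatou's lemma to the first norm and to the integral \eqref{eq:half}.
\end{proof}

We turn to the homogeneous equation, beginning with data in one dyadic
band of the spectrum of $A$. That bounds on short spectral intervals imply
square integrability in time is an idea of Kato \cite{Ka}. Here it amounts
to Parseval's identity.

\begin{proposition}\label{prop:band}
Let $N>0$, $\varphi=\one_{[N^2,4N^2)}(A)\varphi$ and $u=\Sg_a(t)\varphi$.
For every $x\in\R$,
\begin{equation}\label{eq:band}
 \int_\R\bigl(|a\partial_xu|^2+N^2|u|^2\bigr)(t,x)\,dt
 \lesssim N\|\varphi\|_2^2 .
\end{equation}
\end{proposition}

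\begin{proof}
Let $h=N^2/L$, where $L$ is a positive integer. Split $\varphi$ into the
orthogonal pieces $v_l=\one_{[lh,(l+1)h)}(A)\varphi$, $L\le l<4L$, and
apply Proposition \ref{prop:key} to $v_l$ with $k=\sqrt{lh}\in[N,2N)$.
Here $g=(lh-A)v_l$, so $\|g\|_2\le h\|v_l\|_2$. Also
$\|P\|_2\le M^{1/2}\|A^{1/2}v_l\|_2\lesssim N\|v_l\|_2$ and
$\|Q\|_2\le2N\|v_l\|_2$. Hence
\[
 |av_l'|^2(x)+N^2|v_l|^2(x)\lesssim hN\|v_l\|_2^2 .
\]
Parseval's identity for the trigonometric polynomial
$u^h(t)=\sum_le^{-itlh}v_l$ now gives
\[
 \int_{|t|<\pi/h}\bigl(|a\partial_xu^h|^2+N^2|u^h|^2\bigr)(t,x)\,dt
 \lesssim\frac{2\pi}h\sum_lhN\|v_l\|_2^2=2\pi N\|\varphi\|_2^2 .
\]
By the spectral theorem,
$\|u^h(t)-u(t)\|_{D(A)}\le h|t|\,\|\varphi\|_{D(A)}$. So $u^h\to u$ and
$a\partial_xu^h\to a\partial_xu$ pointwise as $L\to\infty$, and Fatou's
lemma gives \eqref{eq:band}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:hom}]
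Write $u=\Sg_a(t)u_0$ and
\begin{equation}\label{eq:pieces}
 \varphi_n=\one_{[4^n,4^{n+1})}(A)u_0,\qquad
 u^{(n)}=\Sg_a(t)\varphi_n\qquad(n\in\Z).
\end{equation}
Since $A$ is injective, $u_0$ is the orthogonal sum of the $\varphi_n$.
Since $\Delta_j$ maps $L^2$ to $L^\infty$, we have
$\Delta_ju=\sum_n\Delta_ju^{(n)}$ pointwise. By \eqref{eq:LP}, and
\eqref{eq:band} with $N=2^n$,
\begin{align*}
 2^{j/2}\|\Delta_ju\|_{L^\infty_xL^2_t}
 &\lesssim\sum_n2^{j/2}\min\bigl(2^{-n/2},2^{-j}2^{n/2}\bigr)
   \|\varphi_n\|_2\\
 &=\sum_n2^{-|j-n|/2}\|\varphi_n\|_2 .
\end{align*}
By Young's inequality, the $\ell^2_j$ norm of the right hand side is
$\lesssim\|u_0\|_2$. Theorem \ref{th:main} is proved.
\end{proof}

\section{Strichartz and maximal function estimates}\label{sec2}

The next two statements contain Theorems 2 and 3 and Proposition 4 of
\cite{BP}. We state them for data which also lie in $L^2$; they extend by
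density. Implicit constants may now depend on the exponents as well.

\begin{theorem}\label{th:strichartz}
Let $a$ be $m$-admissible, $4\le p\le\infty$,
$\frac2p+\frac1q=\frac12$ and $|s|<1$. Then
\[
 \|\Sg_a(t)u_0\|_{L^p_tL^q_x}\lesssim\|u_0\|_{L^2},\qquad
 \|\Sg_a(t)u_0\|_{L^p_t(\dot B^{s,2}_q)}\lesssim\|u_0\|_{\dot H^s}.
\]
\end{theorem}

\begin{remark}
For $(p,q)=(4,\infty)$, only the Besov estimate is obtained in \cite{BP}.
When $\operatorname{Var}(\log a)<2\pi$, the $L^4_tL^\infty_x$ estimate
follows from the dispersion proved by Beli, Ignat and Zuazua \cite{BIZ};
see also \cite{FS}. No smallness is required here.
\end{remark}

\begin{theorem}\label{th:maximal}
Let $a$ be $m$-admissible and $-3/4<s<1$. Then
\[
 \|\Sg_a(t)u_0\|_{L^4_xL^\infty_t}\lesssim\|u_0\|_{\dot H^{1/4}},\qquad
 \|\Sg_a(t)u_0\|_{\dot B^{s-1/4,2}_4(\mathcal L^\infty_t)}
 \lesssim\|u_0\|_{\dot H^s}.
\]
\end{theorem}

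We prove the two theorems together. Let $(X,\sigma)$ denote either
$(L^p_tL^q_x,0)$, with $p,q$ as above, or $(L^4_xL^\infty_t,\frac14)$. We
quote two classical facts. The first is the flat estimate
\begin{equation}\label{eq:flat}
 \|\Sg(t)\psi\|_X\lesssim\|\psi\|_{\dot H^\sigma};
\end{equation}
see \cite{KT} for the first choice of $X$ and \cite{KPV,KR} for the second.
The other is
\begin{equation}\label{eq:heinz}
 \|A^{s/2}\psi\|_2\simeq\|\psi\|_{\dot H^s},\qquad|s|\le1 .
\end{equation}
For $s=1$ this is just $m\le a\le M$. It extends to $0\le s\le1$ by Heinz's
inequality \cite{He}, which says that $B\mapsto B^s$ preserves the order of
nonnegative self-adjoint operators, and to negative $s$ by duality.

As in \cite{BP}, which follows \cite{StaTa}, smoothing is used to control
the difference from the flat equation. We do this by splitting the solution
into right and left moving waves and integrating in $x$. The resulting
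cutoffs are in space, and can simply be discarded. The splitting is
classical; it is combined with Duhamel's formula in time in \cite{FS}. Lee
and Rose \cite{LR} have recently proved a transference theorem for $L^p$
spectral multipliers with $\BV$ coefficients, using a series of reflected
waves.

\begin{proposition}\label{prop:transfer}
Let $I\subset(0,\infty)$ be a compact interval and
$\varphi=\one_I(A)\varphi$. Then, uniformly in $I$,
\[
 \|\Sg_a(t)\varphi\|_X+\|a\partial_x\Sg_a(t)A^{-1/2}\varphi\|_X
 \lesssim\|A^{\sigma/2}\varphi\|_2 .
\]
\end{proposition}

\begin{proof}
Let $H$ be the space of functions
$\eta(t)=\int_Ie^{-it\tau}\widetilde\eta(\tau)\,d\tau$ with
$\widetilde\eta\in L^2(I)$. Let $\Lambda$ multiply $\widetilde\eta$ by
$\sqrt\tau$, and put $\|\eta\|_H=\|\Lambda^{\sigma+1/2}\eta\|_{L^2_t}$.
Then $\Lambda$ is bounded, invertible and self-adjoint on $H$, and
evaluation at any $t$ is continuous on $H$. The function
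\[
 (e^{\pm iy\Lambda}\eta)(t)
 =\int_0^\infty e^{-it\xi^2\pm iy\xi}\,\widetilde\eta(\xi^2)\,2\xi\,d\xi
\]
solves the flat equation in $(t,y)$. By Plancherel's theorem, the
$\dot H^\sigma$ norm of its datum is a fixed multiple of $\|\eta\|_H$. The
change of variable $y(x)=\int_0^xdz/c(z)$ is bi-Lipschitz, so
\eqref{eq:flat} gives
\begin{equation}\label{eq:free}
 \|e^{\pm iy(x)\Lambda}\eta\|_X\lesssim\|\eta\|_H .
\end{equation}

Now let $u=\Sg_a(t)\varphi$, $U(x)=u(\cdot,x)$ and
$P(x)=(a\partial_xu)(\cdot,x)$. By the spectral theorem,
$u(t,x)=\int_Ie^{-it\tau}d\nu_x(\tau)$ with
$\nu_x(B)=(\one_B(A)\varphi)(x)$, and there is a similar formula for
$a\partial_xu$. These functions of $t$ are square integrable by Proposition
\ref{prop:band}. So $U(x)$ and $P(x)$ belong to $H$, and applying $\Lambda$
to them amounts to applying $A^{1/2}$ to $\varphi$. Distinct dyadic
spectral pieces of $\varphi$ give orthogonal elements of $H$. Summing
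\eqref{eq:band} over these pieces, with the factors $N^{2\sigma-1}$, we get
\begin{equation}\label{eq:trace}
 \sup_x\bigl(\|U(x)\|_H+\|\Lambda^{-1}P(x)\|_H\bigr)
 \lesssim\|A^{\sigma/2}\varphi\|_2 .
\end{equation}

The equation reads $U'=P/c^2$, $P'=-\Lambda^2U$. In particular $U$ and $P$
are Lipschitz with values in $H$. The product rule shows that
$R_\pm=cU\pm(i\Lambda)^{-1}P$ satisfy
\[
 dR_\pm=\pm i\Lambda R_\pm\,\frac{dx}c+U\,dc .
\]
Multiplying by $e^{\mp iy(x)\Lambda}$ and integrating, we find
\[
 R_\pm(x)=e^{\pm iy(x)\Lambda}R_\pm(0)
 +\int_0^xe^{\pm iy(x)\Lambda}
   \bigl[e^{\mp iy(z)\Lambda}U(z)\bigr]\,dc(z),
\]
where $\int_0^x$ means $\int_{(0,x]}$ or $-\int_{(x,0]}$. Evaluate at $t$,
take absolute values, and enlarge the domain of integration to $\R$. Since
$e^{\mp iy(z)\Lambda}$ is unitary on $H$, Minkowski's inequality,
\eqref{eq:free} and \eqref{eq:trace} give
\[
 \|R_\pm\|_X\lesssim\|R_\pm(0)\|_H+\int_\R\|U(z)\|_H\,|dc|(z)
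 \lesssim\|A^{\sigma/2}\varphi\|_2 .
\]
Finally, $U=(R_++R_-)/(2c)$ and $\Lambda^{-1}P=i(R_+-R_-)/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:strichartz} and \ref{th:maximal}]
Apply Proposition \ref{prop:transfer} to $\one_{[1/n,n]}(A)u_0$, use
\eqref{eq:heinz}, and let $n\to\infty$. This gives the first estimate of
each theorem.

For the second estimates we use the notation \eqref{eq:pieces}. Applied to
$A^{1/2}\varphi_n$ and to $A^{-1/2}\varphi_n$, the proposition gives
\[
 \|\partial_xu^{(n)}\|_X\lesssim2^{n(\sigma+1)}\|\varphi_n\|_2,\qquad
 \|a\partial_xA^{-1}u^{(n)}\|_X\lesssim2^{n(\sigma-1)}\|\varphi_n\|_2 .
\]
As $u^{(n)}=-\partial_x(a\partial_xA^{-1}u^{(n)})$, it follows from
\eqref{eq:LP} that
$\|\Delta_ju^{(n)}\|_X\lesssim2^{-|j-n|}2^{n\sigma}\|\varphi_n\|_2$. Hence
\[
 2^{j(s-\sigma)}\|\Delta_j\Sg_a(t)u_0\|_X
 \lesssim\sum_n2^{-(1-|s-\sigma|)|j-n|}\,2^{ns}\|\varphi_n\|_2 .
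\]
In both theorems $|s|<1$ and $|s-\sigma|<1$. By Young's inequality and
\eqref{eq:heinz}, the $\ell^2_j$ norm of the right hand side is
$\lesssim\|u_0\|_{\dot H^s}$. This proves Theorem \ref{th:maximal}. For
Theorem \ref{th:strichartz}, it remains to exchange the $\ell^2_j$ and
$L^p_t$ norms by Minkowski's inequality, which is allowed since $p\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V.~Banica, Dispersion and Strichartz inequalities for
Schr\"odinger equations with singular coefficients, \emph{SIAM J. Math.
Anal.} 35 (2003), 868--883.

\bibitem{BIZ} C.~N. Beli, L.~I. Ignat and E.~Zuazua, Dispersion for 1-D
Schr\"odinger and wave equations with BV coefficients, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1473--1495.

\bibitem{BP} N.~Burq and F.~Planchon, Smoothing and dispersive estimates
for 1D Schr\"odinger equations with BV coefficients and applications,
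\emph{J. Funct. Anal.} 236 (2006), 265--298. Our references are to the
version arXiv:math/0409379.

\bibitem{CaZu} C.~Castro and E.~Zuazua, Concentration and lack of
observability of waves in highly heterogeneous media, \emph{Arch. Ration.
Mech. Anal.} 164 (2002), 39--72.

\bibitem{CoZu} S.~Cox and E.~Zuazua, The rate at which energy decays in a
string damped at one end, \emph{Indiana Univ. Math. J.} 44 (1995),
545--573.

\bibitem{DS1} K.~Datchev and J.~Shapiro, Semiclassical estimates for
scattering on the real line, arXiv:1903.02743.

\bibitem{DS2} K.~Datchev and J.~Shapiro, Exponential time-decay for a one
dimensional wave equation with coefficients of bounded variation,
arXiv:2211.00196.

\bibitem{FS} D.~Frey and R.~Schippa, Strichartz estimates for equations
with structured Lipschitz coefficients, arXiv:2202.09260.

\bibitem{GPS} I.~G. Graham, O.~R. Pembery and E.~A. Spence, The Helmholtz
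equation in heterogeneous media: a priori bounds, well-posedness, and
resonances, arXiv:1801.08095.

\bibitem{GS} I.~G. Graham and S.~A. Sauter, Stability and error analysis
for the Helmholtz equation with variable coefficients, arXiv:1803.00966.

\bibitem{He} E.~Heinz, Beitr\"age zur St\"orungstheorie der
Spektralzerlegung, \emph{Math. Ann.} 123 (1951), 415--438.

\bibitem{Ka} T.~Kato, Wave operators and similarity for some
non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{KT} M.~Keel and T.~Tao, Endpoint Strichartz estimates,
\emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega, Oscillatory integrals and
regularity of dispersive equations, \emph{Indiana Univ. Math. J.} 40
(1991), 33--69.

\bibitem{KR} C.~E. Kenig and A.~Ruiz, A strong type $(2,2)$ estimate for a
maximal operator associated to the Schr\"odinger equation, \emph{Trans.
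Amer. Math. Soc.} 280 (1983), 239--246.

\bibitem{LS} A.~Larra\'in-Hubach and J.~Shapiro, Semiclassical estimates
for the magnetic Schr\"odinger operator on the line, arXiv:2408.11222.

\bibitem{LR} D.~Lee and A.~Rose, Local smoothing for wave equations with
rough coefficients, arXiv:2612.42675.

\bibitem{MS} A.~Moiola and E.~A. Spence, Acoustic transmission problems:
wavenumber-explicit bounds and resonance-free regions, arXiv:1702.00745.

\bibitem{ML} C.~S. Morawetz and D.~Ludwig, An inequality for the reduced
wave operator and the justification of geometrical optics, \emph{Comm. Pure
Appl. Math.} 21 (1968), 187--203.

\bibitem{StaTa} G.~Staffilani and D.~Tataru, Strichartz estimates for a
Schr\"odinger operator with nonsmooth coefficients, \emph{Comm. Partial
Differential Equations} 27 (2002), 1337--1372.

\end{thebibliography}

\end{document}
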